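\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\E}{\mathcal E}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IM}{\mathbb M}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\HH}{\mathsf H}
\newcommand{\res}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\title[An Efimov space and Efremov's property]{An Efimov space whose Banach space of continuous functions has Efremov's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

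\begin{document}

\begin{abstract}
We construct a model of ZFC with an Efimov space $K$ such that $C(K)$ has Efremov's property $(\E)$: each point in the weak$^*$ closure of a bounded convex set of measures on $K$ is the limit of a sequence from that set. The dual ball of $C(K)$ is countably tight but not sequentially compact, and $C(K)$ fails the Gelfand--Phillips property. This gives a consistent negative answer to the question of Mart\'\i nez-Cervantes and Poveda whether the weaker property $(\E')$ makes the dual ball sequential. It also follows that ZFC does not decide whether $(\E)$ implies the sequential compactness of the dual ball, or whether it implies the Gelfand--Phillips property.
\end{abstract}

\maketitle

\section{Introduction}

For a real Banach space $E$, let $B_{E^*}$ be the closed unit ball of its dual $E^*$. Dual spaces always carry the weak$^*$ topology, so $B_{E^*}$ is a compact convex set. If $K$ is a compact space, then the dual of the Banach space $C(K)$ is identified with the space of signed Radon measures on $K$.

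The question of when weak$^*$ closures can be computed by sequences goes back to Banach. The sets whose closures are needed in Functional Analysis are usually convex, and this leads to the following two notions, see \cite{PY,Pli,MC}. A Banach space $E$ has
\begin{itemize}
\item {\em Efremov's property $(\E)$} if each point in the closure of a convex set $S\subseteq B_{E^*}$ is the limit of a sequence in $S$;
\item {\em property $(\E')$} if each sequentially closed convex subset of $B_{E^*}$ is closed.
\end{itemize}
We shall also deal with the {\em Gelfand--Phillips property}, which says that all limited subsets of $E$ are relatively norm compact. Here a bounded set is {\em limited} if every null sequence in $E^*$ tends to zero uniformly on it. These properties are related as follows (for the last arrow of the upper row, see \cite[p.~238]{Die}).
\[
\xymatrix{
{\substack{\mbox{$B_{E^*}$ is}\\ \mbox{Fr\'echet--Urysohn}}}\ar@{=>}[r]\ar@{=>}[d] &
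{\substack{\mbox{$B_{E^*}$ is}\\ \mbox{sequential}}}\ar@{=>}[r]\ar@{=>}[d] &
{\substack{\mbox{$B_{E^*}$ is sequentially}\\ \mbox{compact}}}\ar@{=>}[r] &
{\substack{\mbox{Gelfand--}\\ \mbox{Phillips}}}\\
(\E)\ar@{=>}[r] & (\E')
}
\]

It is natural to ask how much is lost by looking only at convex sets. Under CH, Avil\'es, Mart\'\i nez-Cervantes and Rodr\'\i guez \cite{AMR} found a Johnson--Lindenstrauss space with property $(\E)$ whose dual ball is not Fr\'echet--Urysohn. By \cite{MC}, this ball is still sequential. Moore and Brech used non-sequential scattered compact spaces to obtain consistent examples of Banach spaces with Corson's property (C), but their examples fail $(\E)$ and $(\E')$, respectively, see \cite{Brech,MP}. In the positive direction, Mart\'\i nez-Cervantes and Poveda \cite{MP} proved that if $E$ has $(\E')$, then every sequence in $B_{E^*}$ has a convergent convex block subsequence, and under the Proper Forcing Axiom the ball $B_{E^*}$ is sequential. In the last section of \cite{MP} they posed the following problem: {\em Is the dual ball of every Banach space with property $(\E')$ sequential}?

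We show that consistently the answer is negative, and that even the strongest property of the lower row of the diagram need not imply the weakest property of the upper row. Our example is the space $C(K)$ over an {\em Efimov space} $K$, that is, an infinite compact space containing no copy of $\w+1$ and no copy of $\beta\w$. Thus sequences of points say nothing about the topology of $K$, whereas sequences of measures compute the closure of every bounded convex set.

Such a space cannot be obtained from $\diamondsuit$, CH or Martin's Axiom. Each of these assumptions implies $\mathfrak c<2^{\mathfrak t}$, where $\mathfrak t$ is the tower number, and under this inequality $(\E')$ does imply the sequential compactness of the dual ball (Proposition~\ref{p:small}). The same obstacle was found by Ismail and Nyikos \cite{IN} for compact spaces whose countably compact subsets are closed. A consistent non-sequential space of the latter kind was constructed by Dow \cite{Dow}.

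We build $K$ by splitting one point at a time, as in Fedorchuk's construction \cite{Fed}, and organize the splittings into a $T$-algebra of Koszmider \cite{Kos}. Dow and Pichardo-Mendoza \cite{DPM} produced a countably tight Efimov space of this form in a finite support extension. As in the paper of Banakh and Gabriyelyan \cite{BG}, measures whose atoms are uniformly small are treated separately from Dirac measures when a point is split. We obtain such measures by averaging, as is done in \cite{AMR}, and make them converge by forcing. Densities and forcing were used to replace convergent sequences of points also in \cite{BP,BF}. The main new ingredient is a preservation theorem (Lemma~\ref{l:key} and Proposition~\ref{p:H}), which shows that all the required convergent sequences of measures can be added without adding a convergent sequence of points.

Our main result is the following theorem.

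\begin{theorem}\label{t:main}
It is consistent with ZFC that $\mathfrak c=2^{\w_1}=\w_2$ and there is a zero-dimensional Efimov space $K$ such that
\begin{enumerate}
\item[{\rm(i)}] each point in the closed convex hull of a bounded set $S\subseteq C(K)^*$ is the limit of the arithmetic means of a sequence in $S$; in particular, $C(K)$ has property $(\E)$;
\item[{\rm(ii)}] the ball $B_{C(K)^*}$ is countably tight but not sequentially compact, and hence not sequential;
\item[{\rm(iii)}] the Banach space $C(K)$ fails the Gelfand--Phillips property;
\item[{\rm(iv)}] $K$ maps continuously onto a scattered compact space $L$ such that $C(L)$ has property $(\E)$ and the ball $B_{C(L)^*}$ is countably tight and sequentially compact, but not sequential.
\end{enumerate}
\end{theorem}

Applying (i) to Dirac measures, we see that for each point $x$ in the closure of a set $A\subseteq K$ there is a sequence in $A$ that visits every neighborhood of $x$ on a set of asymptotic density one. Together with Proposition~\ref{p:small} and the above-mentioned result of \cite{MP}, the theorem yields

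\begin{corollary}
Each of the following statements about Banach spaces is independent of ZFC:
\begin{enumerate}
\item[{\rm(a)}] property $(\E)$ implies that the dual ball is sequentially compact;
\item[{\rm(b)}] property $(\E)$ implies the Gelfand--Phillips property.
\end{enumerate}
If PFA is consistent, then the same is true of the statement
\begin{enumerate}
\item[{\rm(c)}] property $(\E)$ implies that the dual ball is sequential.
\end{enumerate}
In all three statements $(\E)$ can be replaced by $(\E')$.
\end{corollary}

Sections~\ref{s:pre}--\ref{s:model} contain the tools and the construction of the model. The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:main}.


\section{Preliminaries}\label{s:pre}

Topological spaces are assumed to be Hausdorff, and an ordinal is the set of smaller ordinals. Measures on compact spaces are Radon. For a compact space $X$, we denote by $M_+(X)$ the compact convex set of nonnegative measures $\mu$ on $X$ with $\mu(X)\le1$. The image of a measure $\mu$ under a continuous map $\rho$ is denoted by $\rho\mu$. Every measure on a scattered compact space is concentrated on a countable set \cite{Rud}.

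A space is {\em countably tight} if the closure of any set is the union of the closures of its countable subsets. A sequence $(z_i)_{i<\w_1}$ is {\em free} if for each $i<\w_1$ the sets $\{z_j:j<i\}$ and $\{z_j:j\ge i\}$ have disjoint closures. We need two classical theorems, due to Arhangel'ski\u\i\ and Malykhin, see \cite[3.12 and 5.9]{Juh}:
\begin{itemize}
\item[(T1)] a compact space is countably tight if and only if it has no free sequence of length $\w_1$;
\item[(T2)] countable products of countably tight compact spaces are countably tight.
\end{itemize}

\begin{lemma}\label{l:scattered}
If a scattered compact space $L$ is countably tight, then so is $M_+(L)$.
\end{lemma}

\begin{proof}
Assume that $(\mu_i)_{i<\w_1}$ is a free sequence in $M_+(L)$. By compactness, for each $i$ there are a rational $\e_i>0$ and a finite subset $D_i$ of the unit ball of $C(L)$ such that
\[
\max_{f\in D_i}|\mu_j(f)-\mu_l(f)|\ge3\e_i\quad\mbox{whenever $j<i\le l$}.
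\]
Each $\mu_i$ is a norm limit of finitely supported measures with rational coefficients. So there are an uncountable set $J\subseteq\w_1$, rationals $\e,q_1,\dots,q_k$ and points $z_i\in L^k$ such that $\e_i=\e$ and $\|\mu_i-m(z_i)\|<\e$ for $i\in J$, where $m(z)=\sum_{n=1}^kq_n\delta_{z(n)}$. Then $\max_{f\in D_i}|m(z_j)(f)-m(z_l)(f)|\ge\e$ for all $j<i\le l$ in $J$. Since $m$ is continuous, $(z_i)_{i\in J}$ is a free sequence in $L^k$. This contradicts (T1) and (T2).
\end{proof}

Let us call a compact convex subset $Z$ of a locally convex space {\em convexly Fr\'echet} if each point in the closure of a convex set $S\subseteq Z$ is the limit of a sequence in $S$. This property passes to closed convex subsets, and $E$ has $(\E)$ exactly when $B_{E^*}$ is convexly Fr\'echet.

\begin{lemma}\label{l:transfer}
Let $\mathcal Z$ be the class of countably tight convexly Fr\'echet compact convex sets. A compact convex set $Z$ belongs to $\mathcal Z$ in each of the following cases:
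\begin{enumerate}
\item[{\rm(i)}] there is a continuous affine surjection $R:Z'\to Z$ with $Z'\in\mathcal Z$;
\item[{\rm(ii)}] for each $z\in Z$ there is a continuous affine map $R:Z\to Z'$ such that $Z'\in\mathcal Z$ and $R^{-1}(R(z))=\{z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subseteq Z$ and $z\in\overline S$. In case (i) the map $R$ is closed, so $z=R(z')$ for some $z'\in\overline{R^{-1}[S]}$. It remains to apply the two properties of $Z'$ to the set $R^{-1}[S]$, which is convex if $S$ is.

In case (ii) there is a countable set $D\subseteq S$ with $R(z)\in\overline{R[D]}=R[\overline D]$, and hence $z\in\overline D$. If $S$ is convex, then there are $z_n\in S$ with $R(z_n)\to R(z)$. The only cluster point of $(z_n)_{n\in\w}$ is $z$, so $z_n\to z$.
\end{proof}

The next lemma is a standard device of the theory of uniform distribution.

\begin{lemma}\label{l:means}
Let $S$ be a bounded subset of a dual Banach space. If $\mu$ is the limit of a sequence $(\nu_k)_{k\in\w}$ in the convex hull of $S$, then $\mu$ is the limit of the arithmetic means of a sequence in $S$.
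\end{lemma}

\begin{proof}
After a small perturbation, $\nu_k$ is the arithmetic mean of a list of $l_k$ elements of $S$. Write these lists one after another, repeating the $k$-th list $(k+1)l_{k+1}$ times. The first $n$ terms of the resulting sequence consist of complete lists and $o(n)$ further terms. The mean over the complete lists is a convex combination of the points $\nu_k$, in which the coefficient of each fixed $\nu_k$ tends to zero as $n\to\infty$. Hence the means converge to $\mu$.
\end{proof}

We finish this section with the convex version of the counting argument from \cite{IN}.

\begin{proposition}\label{p:small}
If $\mathfrak c<2^{\mathfrak t}$, in particular under CH, then the dual ball of each Banach space with property $(\E')$ is sequentially compact.
\end{proposition}

\begin{proof}
Take the convex hull of a sequence in the dual ball and iterate $\w_1$ times the operation of adding all limits of sequences. The result is a sequentially closed convex set of cardinality at most $\mathfrak c$, which is compact by $(\E')$. Every compact space of cardinality less than $2^{\mathfrak t}$ is sequentially compact, see \cite[\S6]{vD}.
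\end{proof}


\section{Measures on spaces of branches}\label{s:trees}

The spaces considered in this section are the Stone spaces of $T$-algebras \cite{Kos}. We describe them in a form that does not change in forcing extensions, and prove the facts that we need.

For $s\in2^{\le\w_1}$, let $|s|$ be the length of $s$. The longest common initial segment of $s$ and $t$ is denoted by $s\wedge t$. A {\em tree} is a possibly empty set $T\subseteq2^{<\w_1}$ that is closed under initial segments. Its set of {\em branches} is
\[
bT=\{x\in2^{\le\w_1}\setminus T:x\res\alpha\in T\mbox{ for all }\alpha<|x|\}.
\]
Each element of $T$ extends to a branch. A branch of length $\w_1$ is called {\em long}.

Suppose that each $t\in T$ is labelled by a function $h_t:|t|\to2$. For $s\in T\cup bT$ and $\alpha<|s|$, put
\[
U^s_\alpha=\{\alpha\}\cup\{\beta<\alpha:h_{s\res\alpha}(\beta)\ne s(\alpha)\}.
\]
This set depends only on $s\res(\alpha+1)$. Let $X_s$ be the ordinal $|s|$ with the topology generated by the sets $U^s_\alpha$ and their complements. It is a zero-dimensional Hausdorff space in which all initial segments are open. The labelled tree $T$ is {\em admissible} if $h_t$ is continuous on $X_t$ for every $t\in T$. In this and the next section $T$ is an admissible tree.

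\begin{lemma}\label{l:local}
For every $s\in T\cup bT$ and $\alpha<|s|$, the set $U^s_\alpha$ is compact in $X_s$, and $X_{s\res\alpha}$ is a subspace of $X_s$.
\end{lemma}

\begin{proof}
We use induction on $|s|$. If $|s|$ is a limit ordinal, then the inductive assumption shows that each set $U^s_\beta\cap\alpha$ is clopen in $X_{s\res\alpha}$. So $X_{s\res\alpha}$ is a subspace of $X_s$ for all $\alpha<|s|$, and $U^s_\alpha$ is compact because it is compact in $X_{s\res(\alpha+1)}$.

Let $|s|=\gamma+1$ and $t=s\res\gamma$. Since $h_t$ is continuous, $U^s_\gamma\cap\gamma$ is clopen in $X_t$, and hence $X_t$ is a subspace of $X_s$. It remains to check that $U^s_\gamma$ is compact. Its topology is generated by the traces of the sets $U^t_\alpha$, $\alpha<\gamma$, and of their complements. So $U^s_\gamma$ is a subspace of the one-point compactification $X_t\cup\{\gamma\}$, in which it is closed.
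\end{proof}

Thus $X_s$ is locally compact. Its compact open subsets form the ring of sets generated by the sets $U^s_\alpha$, and each compact subset is covered by finitely many of these sets. Let $L_s=X_s\cup\{|s|\}$ be the one-point compactification of $X_s$ (the added point is isolated if $X_s$ is compact). The space $L_s$ is scattered, since the least element of a subset is isolated in it. As $\alpha\in U^s_\alpha\subseteq\alpha+1$, the masses of the points of $X_s$ can be computed recursively from the masses of the sets $U^s_\alpha$. Therefore
\begin{equation}\label{eq:determined}
\mbox{a measure on $L_s$ is determined by its values on $L_s$ and on the sets $U^s_\alpha$.}
\end{equation}

For $s\in T\cup bT$ and $t\in T$, define maps $\rho_s:bT\to L_s$ and $g_t:bT\to2$ by
\[
\rho_s(y)=|s\wedge y|\quad\mbox{and}\quad
g_t(y)=\begin{cases}y(|t|)&\mbox{if $t\subseteq y$};\\ h_t(\rho_t(y))&\mbox{otherwise}.\end{cases}
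\]
We give $bT$ the weakest topology making all the functions $g_t$ continuous. It is Hausdorff because $g_{x\wedge y}$ separates distinct branches $x,y$. Considering the cases $\rho_s(y)<\alpha$, $\rho_s(y)=\alpha$ and $\rho_s(y)>\alpha$, we obtain
\begin{equation}\label{eq:rho}
\rho_s^{-1}[U^s_\alpha]=\{y\in bT:g_{s\res\alpha}(y)\ne s(\alpha)\}\quad\mbox{for all $\alpha<|s|$}.
\end{equation}
Hence the surjection $\rho_s:bT\to L_s$ is continuous. For $x\in bT$ we have $\rho_x^{-1}(|x|)=\{x\}$.

\begin{lemma}\label{l:compact}
The space $bT$ is compact and zero-dimensional, and the linear span of $\{1\}\cup\{g_t:t\in T\}$ is dense in $C(bT)$.
\end{lemma}

\begin{proof}
Zero-dimensionality is clear. Given an ultrafilter $\mathcal U$ on $bT$, define a branch $x$ recursively, putting $x(\alpha)=\lim_{\mathcal U}g_{x\res\alpha}$ as long as $x\res\alpha\in T$. We check that $\lim_{\mathcal U}g_t=g_t(x)$ for each $t\in T$. This is clear if $t\subseteq x$. Otherwise let $\beta=\rho_t(x)<|t|$ and $z=\lim_{\mathcal U}\rho_t\in L_t$. By (\ref{eq:rho}), we have $z\in U^t_\beta\setminus\bigcup_{\alpha<\beta}U^t_\alpha=\{\beta\}$. As $h_t$ is continuous on the open subset $X_t$ of $L_t$, we get $\lim_{\mathcal U}g_t=h_t(\beta)=g_t(x)$. So $\mathcal U$ converges to $x$, and $bT$ is compact.

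Enumerate $T=\{t_\xi:\xi<\kappa\}$ in the order of nondecreasing length, and let $T_\xi=\{t_\zeta:\zeta<\xi\}$. For $\zeta\le\xi$, let $\pi^\xi_\zeta:bT_\xi\to bT_\zeta$ send a branch to its shortest initial segment outside $T_\zeta$. This surjection is continuous, since $g_t\circ\pi^\xi_\zeta=g_t$ for $t\in T_\zeta$. We prove the density assertion for the trees $T_\xi$ by induction, starting with the singleton $bT_0$. The map $\pi^{\xi+1}_\xi$ identifies only the two immediate successors of $t_\xi$, and $g_{t_\xi}$ separates them. Hence each continuous function on $bT_{\xi+1}$ has the form $f\circ\pi^{\xi+1}_\xi+cg_{t_\xi}$ with $f\in C(bT_\xi)$. For a limit ordinal $\xi$, the functions $f\circ\pi^\xi_\zeta$ with $\zeta<\xi$ and $f\in C(bT_\zeta)$ are dense in $C(bT_\xi)$ by the Stone--Weierstrass Theorem.
\end{proof}

The next lemma reduces questions about measures on $bT$ to the scattered spaces $L_y$. It is akin to the uniform regularity of nonatomic measures on limits of $\w_1$-sequences of simple extensions, proved in \cite{DP}.

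\begin{lemma}\label{l:branches}
For every $\mu\in M_+(bT)$ there is a nonempty countable set $Y\subseteq bT$ such that $\mu$ is the only measure $\nu\in M_+(bT)$ with $\rho_y\nu=\rho_y\mu$ for all $y\in Y$.
\end{lemma}

\begin{proof}
For $t\in T$, consider the closed set $[t]=\{y\in bT:t\subseteq y\}=\rho_t^{-1}(|t|)$. Incomparable nodes give disjoint sets, so the tree $\{t\in T:\mu([t])\ge\frac1n\}$ has at most $n$ maximal chains. Hence there is a nonempty countable set $Y\subseteq bT$ such that each $t\in T$ with $\mu([t])>0$ is an initial segment of a member of $Y$.

Let $\nu\in M_+(bT)$ satisfy $\rho_y\nu=\rho_y\mu$ for $y\in Y$. Then $\nu$ and $\mu$ have the same total mass. By Lemma~\ref{l:compact}, it is enough to show that $\nu(g_t)=\mu(g_t)$ for all $t\in T$. If $\mu([t])>0$, this follows from (\ref{eq:rho}). Otherwise let $r$ be the shortest initial segment of $t$ with $\mu([r])=0$. We already know that $\nu(g_{r\res\alpha})=\mu(g_{r\res\alpha})$ for $\alpha<|r|$. By (\ref{eq:rho}) and (\ref{eq:determined}), $\rho_r\nu=\rho_r\mu$, and in particular $\nu([r])=0$. Since $g_t=h_t\circ\rho_r$ outside $[r]$, we conclude that $\nu(g_t)=\mu(g_t)$.
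\end{proof}

Admissibility is absolute between transitive models containing the labelled tree, and so is the ring of compact open subsets of each $X_s$. Of course, a larger model may contain more branches.


\section{A key preservation lemma}\label{s:key}

A {\em finite submeasure} is a monotone subadditive function $\theta:\mathcal P(\w_1)\to\IQ$ such that $\theta(\emptyset)=0$, the set $\supp(\theta)=\{\beta:\theta(\{\beta\})>0\}$ is finite, and $\theta(A)=\theta(A\cap\supp(\theta))$ for all $A$. We identify $\theta$ with its restriction to the subsets of $\supp(\theta)$, so that finite submeasures are finite objects. Put $\|\theta\|_\infty=\max_\beta\theta(\{\beta\})$. The maximum of finitely many finite submeasures is a finite submeasure; the maximum of the empty family is zero.

Let $N\subseteq\mathbb Z$. An {\em $N$-weight} is a family $\vf=(\vf_i)_{i\in N}$ of finite submeasures, only finitely many of which are nonzero. We put $\|\vf\|_\infty=\max_i\|\vf_i\|_\infty$. Given a family $\yy=(y_i)_{i\in N}$ of long branches, not necessarily distinct, and a finite set $F\subseteq N\times\w_1$, let
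\[
|\vf|_F=\max\big(\{\|\vf\|_\infty\}\cup\{\vf_i(U^{y_i}_\alpha):(i,\alpha)\in F\}\big).
\]
A set $\Phi$ of $N$-weights is {\em $\yy$-vanishing} if for every finite $F\subseteq N\times\w_1$ and $\e>0$ there is $\vf\in\Phi$ with $|\vf|_F<\e$. A sequence $(\vf^n)_{n\in\w}$ is {\em $\yy$-null} if $\lim_n|\vf^n|_F=0$ for every such $F$.

Let $\yy=(y_i)_{i\in\w}$ be a sequence of long branches and $\Psi$ be a countable $\yy$-vanishing set of $\w$-weights. The Mathias--Prikry type poset $\IM(\yy,\Psi)$ consists of the triples $(s,F,\e)$, where the {\em stem} $s$ belongs to $\Psi^{<\w}$, the set $F\subseteq\w\times\w_1$ is finite, and $\e>0$ is rational. We put $(s',F',\e')\le(s,F,\e)$ if
\[
s\subseteq s',\quad F\subseteq F',\quad\e'\le\e,\quad\mbox{and}\quad|s'(m)|_F<\e\mbox{ whenever }|s|\le m<|s'|.
\]
This poset is $\sigma$-centered, and the union of the stems in a generic filter is a $\yy$-null sequence in $\Psi$.

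Next we introduce the property which will prevent the convergence of sequences of points. An {\em $N$-pattern} is a pair $(f,\vf)$ consisting of a finitely supported function $f:\w_1\to\IQ$ and an $N$-weight $\vf$. We write $f(A)=\sum_{\beta\in A}f(\beta)$. Let $x$ be a long branch and $\yy=(y_i)_{i\in N}$ be a finite family of long branches. A set $S$ of $N$-patterns is {\em $(x,\yy)$-large} if for every compact set $C\subseteq X_x$ the set
\[
\{\vf:\mbox{there are $f$ and $\beta\notin C$ with $(f,\vf)\in S$ and $|f(\beta)|\ge2$}\}
\]
is $\yy$-vanishing. For $\alpha<\w_1$, put
\[
S[\alpha]=\{\vf:\mbox{there is $f$ with $(f,\vf)\in S$ and $|f(U^x_\alpha)|\ge1$}\}.
\]
Being vanishing and being large are absolute properties, because it is enough to consider compact open sets $C$. We are interested in the following statement.
\begin{itemize}
\item[$\HH(x,\yy)$:] {\em for every countable $(x,\yy)$-large set $S$, the set $S[\alpha]$ is $\yy$-vanishing for all but countably many $\alpha<\w_1$.}
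\end{itemize}
Its role is similar to that of the eventually narrow sequences of Baumgartner and Dordal \cite{BD}.

\begin{lemma}\label{l:ccc}
Assume $\HH(x,\yy)$. Let a condition $p$ of a ccc poset force that $\dot S$ is a countable $(x,\yy)$-large set. Then there are only countably many $\alpha<\w_1$ such that, for some finite $F$ and rational $\e>0$, the condition $p$ forces that $|\vf|_F\ge\e$ for all $\vf\in\dot S[\alpha]$. Consequently, countable posets preserve $\HH(x,\yy)$.
\end{lemma}

\begin{proof}
Let $S'$ be the set of patterns that are forced into $\dot S$ by some extension of $p$. It is countable by the ccc, and it is large because $p$ forces $\dot S\subseteq S'$. If $\alpha,F,\e$ are as in the statement, then $|\vf|_F\ge\e$ for all $\vf\in S'[\alpha]$. So the first assertion follows from $\HH(x,\yy)$. For a countable poset, take the union of the exceptional sets over all conditions $p$ forcing that $\dot S$ is countable and large.
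\end{proof}

In the proof of the next lemma, the stem of a condition is turned into additional coordinates of a weight. This is the reason for working with submeasures instead of measures.

\begin{lemma}\label{l:key}
Let $x$ be a long branch and $\zz=(z_i)_{i\in N}$ be a finite family of long branches with $N\cap\w=\emptyset$. Let $\yy=(y_i)_{i\in\w}$ be a sequence of long branches and $\Psi$ be a countable $\yy$-vanishing set. If $\HH(x,\zz\cup(\yy\res k))$ holds for all $k\in\w$, then $\IM(\yy,\Psi)$ forces $\HH(x,\zz)$.
\end{lemma}

\begin{proof}
Assume that a condition $q$ forces $\dot S$ to be a counterexample to $\HH(x,\zz)$. Then for all $\alpha$ in an uncountable set $A\subseteq\w_1$ there are a condition $p_\alpha=(s_\alpha,F_\alpha,\e_\alpha)\le q$ and a finite set $E_\alpha\subseteq N\times\w_1$ such that
\begin{equation}\label{eq:bad}
p_\alpha\Vdash|\vf|_{E_\alpha}\ge\e_\alpha\mbox{ for all }\vf\in\dot S[\alpha].
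\end{equation}
(One number $\e_\alpha$ serves in both places, since either occurrence can be decreased.) Shrinking $A$, we find $s,\e,k$ such that $s_\alpha=s$, $\e_\alpha=\e$ and $F_\alpha\subseteq k\times\w_1$ for all $\alpha\in A$.

For $u\in\Psi^{<\w}$, define a $k$-weight $u^*$ by $u^*_i=\max_{m<|u|}u(m)_i$ for $i<k$. Let $S'$ be the set of all $(N\cup k)$-patterns $(f,\vf\cup u^*)$ such that
\begin{itemize}
\item[(a)] $u\in\Psi^{<\w}$ and $\|u(m)\|_\infty<\e$ for all $m<|u|$;
\item[(b)] some condition $r\le q$ with stem $s\conc u$ forces $(f,\vf)\in\dot S$.
\end{itemize}
By the ccc, $S'$ is countable.

\begin{claim}
The set $S'$ is $(x,\zz\cup(\yy\res k))$-large.
\end{claim}

\begin{proof}
Fix a compact open set $C\subseteq X_x$, finite sets $E\subseteq N\times\w_1$ and $F\subseteq k\times\w_1$, and a positive rational $\delta\le\e$. Take any $\alpha\in A$. The condition $(s,F_\alpha\cup F,\delta)$ extends $q$, so it forces $\dot S$ to be large. Therefore it has an extension, say with stem $s\conc u$, that forces into $\dot S$ a pattern $(f,\vf)$ such that $|\vf|_E<\delta$ and $|f(\beta)|\ge2$ for some $\beta\notin C$. By the definition of the order, $|u(m)|_F<\delta$ for all $m<|u|$. Hence $(f,\vf\cup u^*)\in S'$ and $|\vf\cup u^*|_{E\cup F}<\delta$.
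\end{proof}

By $\HH(x,\zz\cup(\yy\res k))$, the set $S'[\alpha]$ is vanishing for some $\alpha\in A$. So there are $f,\vf,u$ and a condition $r=(s\conc u,F,\delta)$ satisfying (a) and (b) such that
\[
|f(U^x_\alpha)|\ge1,\quad|\vf|_{E_\alpha}<\e\quad\mbox{and}\quad|u^*|_{F_\alpha}<\e.
\]
The last inequality and (a) give $|u(m)|_{F_\alpha}<\e$ for all $m<|u|$. Therefore the condition $(s\conc u,F\cup F_\alpha,\min\{\delta,\e\})$ extends both $r$ and $p_\alpha$. It forces $\vf\in\dot S[\alpha]$, contrary to (\ref{eq:bad}).
\end{proof}


\section{A generic admissible tree}\label{s:model}

Let $t$ be a branch of countable length $\gamma$ of an admissible tree $T$. We denote by $\IC_t$ the set of continuous functions $p:C\to2$ defined on compact open sets $C\subseteq X_t$, ordered by reverse inclusion. This poset is countable. Each condition has an extension taking prescribed values at finitely many given points outside its domain. So the union of a generic filter is a continuous function $h:X_t\to2$, and the tree $T\cup\{t\}$ with the label $h_t=h$ is admissible.

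\begin{lemma}\label{l:split}
Let $h$ be $\IC_t$-generic over $V$, let $e\in2$ and $U=\{\gamma\}\cup\{\beta<\gamma:h(\beta)\ne e\}$. Let $\e>0$ be rational.
\begin{enumerate}
\item[{\rm(i)}] Let $B\in V$ be a subset of $\gamma$ that lies in no compact subset of $X_t$. Then $B\not\subseteq C\cup U$ for every compact $C\subseteq X_t$.
\item[{\rm(ii)}] Let $\Theta\in V$ be a set of finite submeasures. If for every compact $C\subseteq X_t$ some $\theta\in\Theta$ satisfies $\max\{\theta(C),\|\theta\|_\infty\}<\e$, then $\theta(U)<2\e$ for some $\theta\in\Theta$.
\item[{\rm(iii)}] Let $A\in V$ be a set of pairs $(f,\theta)$, where $f:\w_1\to\IQ$ is finitely supported and $\theta$ is a finite submeasure. Assume that for every compact $C\subseteq X_t$ there are $(f,\theta)\in A$ and $\beta\in\gamma\setminus C$ with $|f(\beta)|\ge2$ and $\max\{\theta(C),\|\theta\|_\infty\}<\e$. Then $|f(U)|\ge1$ and $\theta(U)<3\e$ for some $(f,\theta)\in A$.
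\end{enumerate}
\end{lemma}

\begin{proof}
In each case we extend a given condition $p$ to one that forces the conclusion.

(i) We can assume that $C$ is compact and open. Give the value $e$ to a point of $B\setminus(C\cup\mathrm{dom}(p))$.

(ii) Choose $\theta$ for $C=\mathrm{dom}(p)$ and give the value $e$ to all points of $(\supp(\theta)\cap\gamma)\setminus C$. The resulting condition forces $\theta(U)\le\theta(C)+\theta(\{\gamma\})<2\e$.

(iii) Choose $(f,\theta)$ and $\beta$ for $C=\mathrm{dom}(p)$, and let $R=\supp(f)\cup\supp(\theta)$. For $j\in2$, take $p_j\le p$ such that $p_j(\beta)=j$ and $p_j$ has the value $e$ at all other points of $(R\cap\gamma)\setminus C$. Both conditions decide $U\cap R$ and force $\theta(U)\le\theta(C)+\theta(\{\beta\})+\theta(\{\gamma\})<3\e$. The two values that they assign to $f(U)$ differ by $|f(\beta)|\ge2$. So one of them forces $|f(U)|\ge1$.
\end{proof}

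Now we define the model. Let $V$ satisfy GCH. We construct a finite support iteration $(\IP_\xi)_{\xi\le\w_2}$, with generic filters $G_\xi$ and models $V_\xi=V[G_\xi]$, together with an increasing sequence of admissible trees $T_\xi\in V_\xi$. We start with $T_0=\emptyset$ and take unions of the trees at limit stages. Each step $\xi$ is either trivial or of one of two types.
\begin{itemize}
\item[(S)] For a branch $t_\xi\in V_\xi$ of $T_\xi$ of countable length, we force with $\IC_{t_\xi}$, put $T_{\xi+1}=T_\xi\cup\{t_\xi\}$, and label $t_\xi$ by the generic function.
\item[(M)] For a sequence $\yy\in V_\xi$ of long branches of $T_\xi$ and a countable $\yy$-vanishing set $\Psi\in V_\xi$, we force with $\IM(\yy,\Psi)$ and put $T_{\xi+1}=T_\xi$.
\end{itemize}
All iterands are $\sigma$-centered and have cardinality at most $\w_1$. We use the following standard facts on such iterations, see \cite{Jech,Kun}. For $\xi<\eta\le\w_2$, the model $V_\eta$ is an extension of $V_\xi$ by a poset with the {\em Knaster property}: every uncountable family of conditions has an uncountable pairwise compatible subfamily. If $\mathrm{cf}(\eta)>\w$, then each countable set of patterns in $V_\eta$ belongs to $V_\xi$ for some $\xi<\eta$. In $V_{\w_2}$ we have $2^{\w_1}=\w_2$, and each subset of $\w_1$ belongs to $V_\xi$ for some $\xi<\w_2$.

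The objects $t$ and $(\yy,\Psi)$ are coded by subsets of $\w_1$. By the usual bookkeeping of names, we arrange that each such object of $V_{\w_2}$ is offered at cofinally many steps. We make the corresponding step (S) or (M) whenever the offered object meets its requirements. Then $V_{\w_2}$ satisfies
\begin{itemize}
\item[(F1)] $T_{\w_2}=2^{<\w_1}$, and hence $bT_{\w_2}=2^{\w_1}$;
\item[(F2)] for each sequence $\yy=(y_i)_{i\in\w}$ of branches of $T_{\w_2}$, every countable $\yy$-vanishing set contains a $\yy$-null sequence.
\end{itemize}
Indeed, if $t\in2^{<\w_1}\setminus T_{\w_2}$ had minimal length, then $t$ would be a branch of $T_\xi$ in $V_\xi$ for all large $\xi<\w_2$, and so it would have been added to the tree. Similarly, a pair $(\yy,\Psi)$ as in (F2) meets the requirements of (M) at all sufficiently late steps.

Let $x\in V_\eta$ be a long branch of $T_\eta$. For $\alpha<\w_1$, let $\zeta_x(\alpha)$ be the step at which $x\res\alpha$ was added. The function $\zeta_x$ is strictly increasing, so the ordinal $\lambda(x)=\sup_\alpha\zeta_x(\alpha)\le\eta$ has cofinality $\w_1$. It is the least $\lambda$ such that all proper initial segments of $x$ are in $T_\lambda$. The next lemma is an instance of a well-known property of Knaster posets.

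\begin{lemma}\label{l:birth}
The branch $x$ belongs to $V_{\lambda(x)}$.
\end{lemma}

\begin{proof}
Work in $V_{\lambda(x)}$, and assume that a condition $q$ of the remaining iteration forces that $\dot x\in2^{\w_1}$ is new while its proper initial segments are not. Choose $q_\alpha\le q$ and $s_\alpha\in2^\alpha$ with $q_\alpha\Vdash\dot x\res\alpha=s_\alpha$. Take an uncountable set $A$ such that the conditions $q_\alpha$, $\alpha\in A$, are pairwise compatible. Then $s=\bigcup_{\alpha\in A}s_\alpha$ is a function. By the ccc, some $r\le q$ forces that $q_\alpha$ is in the generic filter for uncountably many $\alpha\in A$. Thus $r\Vdash\dot x=s$, a contradiction.
\end{proof}

\begin{lemma}\label{l:tight}
In $V_{\w_2}$, the space $L_x$ is countably tight for each branch $x$ of $T_{\w_2}$.
\end{lemma}

\begin{proof}
The points of $X_x$ have countable neighborhoods. So it is enough to prove that
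\begin{itemize}
\item[$(*)$] each uncountable set $A\subseteq\w_1$ has a countable subset that lies in no compact subset of $X_x$.
\end{itemize}
First we prove $(*)$ in $V_\lambda$, where $\lambda=\lambda(x)$. Let $\dot A$ be a $\IP_\lambda$-name for $A$. For $\xi<\lambda$, the set
\[
A_\xi=\{\beta:p\Vdash_{\IP_\lambda}\beta\in\dot A\mbox{ for some }p\in G_\xi\}
\]
belongs to $V_\xi$. These sets increase and their union is $A$. Choose countable ordinals $\alpha_0\le\beta_0<\alpha_1\le\beta_1<\cdots$ with $\beta_n\in A_{\zeta_x(\alpha_{n+1})}$, and let $\delta$ be their supremum. The set $B=A_{\zeta_x(\delta)}\cap\delta$ belongs to $V_{\zeta_x(\delta)}$ and is cofinal in $\delta$. So it is not covered by finitely many sets $U^x_\beta$ with $\beta<\delta$. By induction on $\alpha\in[\delta,\w_1]$, using Lemma~\ref{l:split}(i) at successor steps, $B$ is not covered by finitely many sets $U^x_\beta$ with $\beta<\alpha$. This proves $(*)$ in $V_\lambda$.

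Now work in $V_\lambda$ and assume that a condition $q$ of the remaining iteration forces $\dot A$ to violate $(*)$. For each $i<\w_1$, choose $q_i\le q$, an ordinal $\beta_i\ge i$ and a compact open set $C_i\subseteq X_x$ such that $q_i$ forces $\beta_i\in\dot A$ and $\dot A\cap\beta_i\subseteq C_i$. Take an uncountable set $J$ for which the conditions $q_i$, $i\in J$, are pairwise compatible. The uncountable set $A'=\{\beta_i:i\in J\}$ satisfies $A'\cap\beta_i\subseteq C_i$ for all $i\in J$. This contradicts $(*)$ in $V_\lambda$.
\end{proof}

\begin{proposition}\label{p:H}
Let $\eta\le\w_2$. In $V_\eta$, the statement $\HH(x,\yy)$ holds for each long branch $x$ and each finite family $\yy=(y_i)_{i\in N}$ of long branches of $T_\eta$.
\end{proposition}

\begin{proof}
We use induction on $\eta$. Let $Z=\{x\}\cup\{y_i:i\in N\}$ and $\lambda=\max_{z\in Z}\lambda(z)$. Fix a countable $(x,\yy)$-large set $S\in V_\eta$.
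\smallskip

\noindent{\em Case 1: $\lambda<\eta$.} By Lemma~\ref{l:birth} and the inductive assumption, $x,\yy\in V_\xi$ and $\HH(x,\yy)$ holds in $V_\xi$ whenever $\lambda\le\xi<\eta$. If $\eta=\xi+1$, we apply Lemma~\ref{l:ccc} or, for a step of type (M), Lemma~\ref{l:key}. After renaming the indices in $N$, the hypothesis of the latter lemma is a part of the inductive assumption for $V_\xi$. If $\mathrm{cf}(\eta)>\w$, then $S\in V_\xi$ for some $\xi\in[\lambda,\eta)$, and we are done by absoluteness.

Suppose that $\eta$ is the limit of an increasing sequence $(\xi_n)_{n\in\w}$ with $\xi_0\ge\lambda$. Fix a $\IP_\eta$-name $\dot S$ for $S$ and $\IP_\lambda$-names for $x$ and $\yy$. If $S[\alpha]$ is not $\yy$-vanishing, then for some $F$ and $\e$ a condition in $G_\eta$ forces that $\dot S$ is countable and large and that $|\vf|_F\ge\e$ for all $\vf\in\dot S[\alpha]$. This condition belongs to some $G_{\xi_n}$. Then, over $V_{\xi_n}$, the trivial condition of $\IP_\eta/G_{\xi_n}$ forces the same statement. By Lemma~\ref{l:ccc}, for each $n$ this happens for only countably many $\alpha$.
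\smallskip

\noindent{\em Case 2: $\lambda=\eta$.} Then $\mathrm{cf}(\eta)=\w_1$. Call a branch $z\in Z$ {\em old} if $\lambda(z)<\eta$, and {\em new} otherwise. Choose $\xi<\eta$ such that $S\in V_\xi$, $\lambda(z)\le\xi$ for all old $z\in Z$, and $z\wedge z'\in T_\xi$ for all distinct $z,z'\in Z$. By the last requirement, a node added at a step $\zeta\ge\xi$ lies on at most one branch from $Z$.

For $\zeta\in[\xi,\eta]$, let
\[
I_\zeta=\{(i,\alpha)\in N\times\w_1:y_i\res\alpha\in T_\zeta\}.
\]
If $F\subseteq I_\zeta$ is finite, then the function $\vf\mapsto|\vf|_F$ belongs to $V_\zeta$, since it is defined from finitely many labels of $T_\zeta$ and finitely many bits $y_i(\alpha)$. We say that a set $\Phi$ of $N$-weights is {\em $\zeta$-vanishing} if for every finite $F\subseteq I_\zeta$ and $\e>0$ it contains a weight $\vf$ with $|\vf|_F<\e$. Since $I_\eta=N\times\w_1$, the $\eta$-vanishing sets are exactly the $\yy$-vanishing ones.

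For a step $\zeta\in[\xi,\eta)$ of type (S), put
\[
J_\zeta=\{i\in N:t_\zeta\subseteq y_i\},\quad D_\zeta=J_\zeta\times\{|t_\zeta|\}\quad\mbox{and}\quad\vf_{[\zeta]}=\max_{i\in J_\zeta}\vf_i.
\]
Then $I_{\zeta+1}=I_\zeta\cup D_\zeta$. For each compact $C\subseteq X_{t_\zeta}$ there is a finite set $a\subseteq|t_\zeta|$ with $C\subseteq\bigcup_{\beta\in a}U^{t_\zeta}_\beta$, and for this set
\begin{equation}\label{eq:cover}
J_\zeta\times a\subseteq I_\zeta\quad\mbox{and}\quad\vf_{[\zeta]}(C)\le|a|\cdot|\vf|_{J_\zeta\times a}\quad\mbox{for every $N$-weight $\vf$}.
\end{equation}

\begin{claim}\label{cl:persist}
If $\xi\le\zeta\le\eta$, then each $\zeta$-vanishing set $\Phi\in V_\zeta$ is $\yy$-vanishing.
\end{claim}

\begin{proof}
The sets $I_\zeta$ increase continuously and change only at steps of type (S) with $J_\zeta\ne\emptyset$. By induction, it suffices to show that at such a step a $\zeta$-vanishing set $\Phi\in V_\zeta$ is $(\zeta+1)$-vanishing. Fix a finite set $E\subseteq I_\zeta$ and a rational $\e>0$. By (\ref{eq:cover}), the set
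\[
\Theta=\{\vf_{[\zeta]}:\vf\in\Phi,\ |\vf|_E<\e\}\in V_\zeta
\]
satisfies the hypothesis of Lemma~\ref{l:split}(ii). The branches $y_i$, $i\in J_\zeta$, coincide; let $e$ be their value at $|t_\zeta|$. The lemma gives $\vf\in\Phi$ with $|\vf|_{E\cup D_\zeta}<2\e$.
\end{proof}

Assume first that $x$ is new. For all but countably many $\alpha$, we have $\zeta_x(\alpha)\ge\xi$ and $\supp(f)\subseteq\alpha$ for every $(f,\vf)\in S$. Fix such an $\alpha$ and let $\zeta=\zeta_x(\alpha)$. Then $t_\zeta=x\res\alpha$ and $y_i=x$ for $i\in J_\zeta$. Let $E\subseteq I_\zeta$ be finite and $\e>0$ be rational. By (\ref{eq:cover}) and the largeness of $S$, the set
\[
A=\{(f,\vf_{[\zeta]}):(f,\vf)\in S,\ |\vf|_E<\e\}\in V_\zeta
\]
satisfies the hypothesis of Lemma~\ref{l:split}(iii). Applying it with $e=x(\alpha)$, we get $\vf\in S[\alpha]$ with $|\vf|_{E\cup D_\zeta}<3\e$. Thus the set $S[\alpha]\in V_{\zeta+1}$ is $(\zeta+1)$-vanishing. By Claim~\ref{cl:persist}, it is $\yy$-vanishing.

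Finally, assume that $x$ is old. Let $N_0$ be the set of those $i\in N$ for which $y_i$ is old. The set $I=I_\xi\setminus(N_0\times\w_1)$ is countable, because a new branch has only countably many initial segments in $T_\xi$. For every finite $E\subseteq I$ and rational $\e>0$, the countable set
\[
S_{E,\e}=\{(f,\vf\res N_0):(f,\vf)\in S,\ |\vf|_E<\e\}\in V_\xi
\]
is $(x,\yy\res N_0)$-large. By the inductive assumption for $V_\xi$, for all but countably many $\alpha$ all the sets $S_{E,\e}[\alpha]$ are $(\yy\res N_0)$-vanishing. For such $\alpha$, the set $S[\alpha]\in V_\xi$ is $\xi$-vanishing, and hence $\yy$-vanishing by Claim~\ref{cl:persist}.
\end{proof}


\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We work in the model $V_{\w_2}$ and put $K=bT_{\w_2}$. By Lemma~\ref{l:compact} and (F1), $K$ is an infinite zero-dimensional compact space, and all its points are long branches. For each $x\in K$, the point $\rho_x(x)=\w_1$ is the point at infinity of $L_x$.

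\begin{claim}\label{cl:atoms}
Let $x\in K$, let $(\nu_n)_{n\in\w}$ be a null sequence in $C(L_x)^*$, and let $\beta_n\in X_x$ satisfy $\inf_n|\nu_n(\{\beta_n\})|>0$. Then $\{\beta_n:n\in\w\}$ lies in a compact subset of $X_x$.
\end{claim}

\begin{proof}
Suppose not. After rescaling, $|\nu_n(\{\beta_n\})|\ge3$ for all $n$. Choose finitely supported functions $f_n:\w_1\to\IQ$ with $\sum_{\beta<\w_1}|f_n(\beta)-\nu_n(\{\beta\})|<\frac12$. We apply Proposition~\ref{p:H} to the empty family $\yy$, for which a set of weights is vanishing if and only if it is nonempty. For each $m$, the set $S_m=\{(f_n,\emptyset):n\ge m\}$ is $(x,\emptyset)$-large. So there is $\alpha<\w_1$ such that $S_m[\alpha]\ne\emptyset$ for all $m$. Then $|\nu_n(U^x_\alpha)|\ge\frac12$ for infinitely many $n$. This is impossible, since $U^x_\alpha$ is clopen in $L_x$.
\end{proof}

\begin{claim}\label{cl:noseq}
For each $x\in K$, no sequence in $X_x$ converges to $\w_1$ in $L_x$. Every convergent sequence in $K$ is eventually constant.
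\end{claim}

\begin{proof}
If $\beta_n\in X_x$ and $\beta_n\to\w_1$, then the measures $\delta_{\beta_n}-\delta_{\w_1}$ contradict Claim~\ref{cl:atoms}. If points $x_n\in K\setminus\{x\}$ converged to $x$, then the points $\rho_x(x_n)\in X_x$ would converge to $\w_1$.
\end{proof}

\begin{claim}\label{cl:GP}
The space $C(K)$ contains a limited set that is not relatively norm compact.
\end{claim}

\begin{proof}
Fix $t\in2^\w$. The space $X_t=\w$ is discrete, so the sets $A_m=\rho_t^{-1}(m)$, $m\in\w$, are nonempty, clopen and pairwise disjoint. Their characteristic functions form a set that is not relatively norm compact. Assume that this set is not limited. Then there are a null sequence $(\nu_n)_{n\in\w}$ in $C(K)^*$ and numbers $m_n$ with $\inf_n|\nu_n(A_{m_n})|>0$. Necessarily $m_n\to\infty$.

Choose $a_n\in A_{m_n}$ and a cluster point $x$ of $(a_n)_{n\in\w}$. Then $\rho_t(x)=\w$, that is, $t\subseteq x$, and hence $A_m=\rho_x^{-1}(m)$ for all $m$. The point $\w_1=\rho_x(x)$ is a cluster point of the sequence $m_n=\rho_x(a_n)$ in $L_x$. This contradicts Claim~\ref{cl:atoms} for the measures $\rho_x\nu_n$.
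\end{proof}

\begin{claim}\label{cl:product}
For each sequence $\yy=(y_i)_{i\in\w}$ in $K$, the compact convex set $\Pi=\prod_{i\in\w}M_+(L_{y_i})$ is countably tight and convexly Fr\'echet.
\end{claim}

\begin{proof}
The countable tightness follows from Lemmas~\ref{l:tight}, \ref{l:scattered} and (T2). Let $\mu=(\mu_i)_{i\in\w}$ belong to the closure of a convex set $S\subseteq\Pi$. Choose a countable set $D\subseteq S$ that is closed under rational convex combinations and has $\mu$ in its closure. There is a countable initial segment $\Gamma$ of $\w_1$ such that $\nu_i(X_{y_i}\setminus\Gamma)=0$ for all $\nu\in D\cup\{\mu\}$ and $i\in\w$. For each $i$, choose an increasing sequence $(C_{i,n})_{n\in\w}$ of compact open subsets of $X_{y_i}$ such that
\begin{equation}\label{eq:tail}
C_{i,n}\subseteq\Gamma\quad\mbox{and}\quad\mu_i(X_{y_i}\setminus C_{i,n})<2^{-n}.
\end{equation}
Let $(i_m,B_m)_{m\in\w}$ enumerate all pairs $(i,B)$ such that either $B=L_{y_i}$, or $B\subseteq\Gamma$ is compact and open in $X_{y_i}$. Let $W_n$ be the open convex neighborhood of $\mu$ consisting of all $\nu\in\Pi$ such that
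\[
|\nu_{i_m}(B_m)-\mu_{i_m}(B_m)|<2^{-n}\quad\mbox{and}\quad|\nu_m(C_{m,n})-\mu_m(C_{m,n})|<2^{-n}\quad\mbox{for all $m\le n$}.
\]

To each $n\in\w$ and $\nu\in D\cap W_n$ we assign an $\w$-weight $\psi^{n,\nu}$ as follows. For $i>n$, put $\psi^{n,\nu}_i=0$. For $i\le n$, approximate the restriction of $\nu_i$ to $\Gamma\setminus C_{i,n}$ from below, within $2^{-n}$ in norm, by a nonnegative finitely supported measure with rational values. Let $\psi^{n,\nu}_i$ be the sum of this measure and $2^{-n}\delta_0$. Then
\begin{equation}\label{eq:psi}
\|\psi^{n,\nu}\|_\infty\ge2^{-n}\quad\mbox{and}\quad|\psi^{n,\nu}_i(A)-\nu_i(A\setminus C_{i,n})|\le2^{-n}\quad\mbox{for $i\le n$ and $A\subseteq X_{y_i}$}.
\end{equation}
Let $\Psi$ be the countable set of all these weights.

We show that $\Psi$ is $\yy$-vanishing. Fix a finite set $F\subseteq\w\times\w_1$ and $n\in\w$. By (\ref{eq:tail}), the set
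\[
W=\{\nu\in W_n:\nu_i(U^{y_i}_\alpha\setminus C_{i,n})<2^{-n}\mbox{ for all }(i,\alpha)\in F\}
\]
is an open convex neighborhood of $\mu$. For $\nu\in\Pi$, consider the finite set
\[
R(\nu)=\{(i,\beta):i\le n,\ \beta\in X_{y_i}\setminus C_{i,n},\ \nu_i(\{\beta\})\ge2^{-n}\}.
\]
We have $R(\mu)=\emptyset$, and the functions $\nu\mapsto\nu_i(\{\beta\})$ are upper semicontinuous. So, given a finite set of pairs, $R(\nu)$ misses it for all $\nu$ in a neighborhood of $\mu$. Hence we can choose, one after another, $2^n$ elements of $D\cap W$ whose sets $R(\cdot)$ are pairwise disjoint. Their arithmetic mean $\nu$ belongs to $D\cap W$ and satisfies $\nu_i(\{\beta\})\le2\cdot2^{-n}$ for all $i\le n$ and $\beta\in X_{y_i}\setminus C_{i,n}$. Now (\ref{eq:psi}) gives $|\psi^{n,\nu}|_F\le3\cdot2^{-n}$. As $n$ is arbitrary, $\Psi$ is $\yy$-vanishing.

By (F2), there are $n_k\in\w$ and $\nu^k\in D\cap W_{n_k}$ such that the weights $\psi^k=\psi^{n_k,\nu^k}$ form a $\yy$-null sequence. The first inequality in (\ref{eq:psi}) implies that $n_k\to\infty$. Therefore
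\begin{equation}\label{eq:conv}
\lim_{k\to\infty}\nu^k_{i_m}(B_m)=\mu_{i_m}(B_m)\quad\mbox{for all $m\in\w$}.
\end{equation}
Fix $i,m\in\w$ and a set $U=U^{y_i}_\alpha$. If $n_k\ge\max\{i,m\}$, then
\[
\begin{aligned}
\nu^k_i(U\setminus C_{i,m})&\le\nu^k_i(C_{i,n_k})-\nu^k_i(C_{i,m})+\nu^k_i(U\setminus C_{i,n_k})\\
&\le\mu_i(X_{y_i})-\nu^k_i(C_{i,m})+\psi^k_i(U)+2\cdot2^{-n_k}.
\end{aligned}
\]
The last expression tends to $\mu_i(X_{y_i}\setminus C_{i,m})<2^{-m}$. Also $\mu_i(U\setminus C_{i,m})<2^{-m}$, and $\nu^k_i(U\cap C_{i,m})\to\mu_i(U\cap C_{i,m})$ by (\ref{eq:conv}). Hence $\limsup_k|\nu^k_i(U)-\mu_i(U)|\le2^{-m}$ for every $m$, that is, $\nu^k_i(U)\to\mu_i(U)$. The total masses converge by (\ref{eq:conv}). By (\ref{eq:determined}), $\mu_i$ is the only cluster point of $(\nu^k_i)_{k\in\w}$ in the compact space $M_+(L_{y_i})$. Thus the sequence $(\nu^k)_{k\in\w}$ of elements of $S$ converges to $\mu$.
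\end{proof}

\begin{claim}\label{cl:ball}
The ball $B_{C(K)^*}$ is countably tight and convexly Fr\'echet.
\end{claim}

\begin{proof}
Given $(\mu,\mu')\in M_+(K)^2$, let $\{y_{2i}:i\in\w\}$ and $\{y_{2i+1}:i\in\w\}$ be the sets provided by Lemma~\ref{l:branches} for $\mu$ and $\mu'$, respectively. Consider the continuous affine map
\[
M_+(K)^2\to\prod_{i\in\w}M_+(L_{y_i}),\quad(\nu,\nu')\mapsto(\rho_{y_0}\nu,\rho_{y_1}\nu',\rho_{y_2}\nu,\rho_{y_3}\nu',\dots).
\]
Its fiber through $(\mu,\mu')$ is a singleton. By Claim~\ref{cl:product} and Lemma~\ref{l:transfer}(ii), the set $M_+(K)^2$ is countably tight and convexly Fr\'echet. By Lemma~\ref{l:transfer}(i), so is its image under the map $(\nu,\nu')\mapsto\nu-\nu'$. This image contains $B_{C(K)^*}$ as a closed convex subset.
\end{proof}

\begin{claim}
The space $K$ is Efimov, the conditions {\rm(i)--(iii)} of Theorem~\ref{t:main} hold, and $\mathfrak c=2^{\w_1}=\w_2$.
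\end{claim}

\begin{proof}
The condition (i) follows from Claim~\ref{cl:ball} and Lemma~\ref{l:means}, and (iii) is Claim~\ref{cl:GP}. The Dirac measures form a closed copy of $K$ in $B_{C(K)^*}$. So $K$ is countably tight and cannot contain $\beta\w$. By Claim~\ref{cl:noseq}, $K$ is Efimov and $B_{C(K)^*}$ is not sequentially compact. Since sequential compact spaces are sequentially compact, we get (ii). By Proposition~\ref{p:small}, CH fails, and hence $\mathfrak c=2^{\w_1}=\w_2$.
\end{proof}

\begin{claim}
For each $x\in K$, the space $L=L_x$ satisfies the condition {\rm(iv)} of Theorem~\ref{t:main}.
\end{claim}

\begin{proof}
The surjection $\rho_x:K\to L$ induces a continuous affine surjection $B_{C(K)^*}\to B_{C(L)^*}$. By Claim~\ref{cl:ball} and Lemma~\ref{l:transfer}(i), $B_{C(L)^*}$ is countably tight and $C(L)$ has property $(\E)$. Since $L$ is scattered, $C(L)$ is an Asplund space, and the dual ball of an Asplund space is sequentially compact, see \cite[Chapter~XIII]{Die}. By Claim~\ref{cl:noseq}, the set $X_x$ is sequentially closed in $L$. It is not closed, because compact subsets of $X_x$ are countable. So $L$ is not sequential, and neither is the ball $B_{C(L)^*}$, which contains a closed copy of $L$.
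\end{proof}


\end{document}
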